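\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\D}{{\mathbb{D}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Multiplicities attained by colliding simple poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We study which singularities can be created when the $N$ simple poles of a pluricomplex Green function tend to a single point. In $\C^2$, every isolated singularity defined by finitely many holomorphic functions and real exponents, once normalized to have Monge-Amp\`ere mass $N$, is such a limit for all large $N$. In every dimension, the same holds for the singularity of any ideal of finite length. In the opposite direction, the local indicators which can be obtained from $N$ poles form a set of finite box dimension. Therefore a generic local indicator is never obtained, whatever its normalization and the number of poles.
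\end{abstract}

\section{Introduction}
\label{intro}

In all that follows, $\Omega$ is a bounded hyperconvex domain in $\C^n$, $n\ge 2$, containing the origin, and $\D$ is the unit disk. The pluricomplex Green function with simple poles on a finite set $S\subset\Omega$ \cite{Lel} is
\begin{multline*}
G_S:=\sup\big\{u\in PSH(\Omega): u\le 0,\\
u(z)\le \log\|z-a\|+O(1) \mbox{ near each } a\in S\big\}.
\end{multline*}
We normalize $d^c$ so that $(dd^cG_S)^n=\sum_{a\in S}\delta_a$.

Let the $N$ points of $S$ tend to the origin. In one variable the limit has the singularity $N\log|z|$, a pole of multiplicity $N$. In several variables a limit still has mass $N$ at the origin, but its shape depends on the way the points collide. Thomas and Trao \cite{TT} raised the problem of finding the multiplicities produced in this way by Green or Lempert functions. They measured multiplicities with the local indicators of Lelong and Rashkovskii \cite{LR}, the simplest of which is $\max_j m_j\log|z_j|$. They computed the limit of the Lempert function of a convex domain when the poles collide in pairs.

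For the Green function, the limit is known when the ideals of the sets $S$ converge to a complete intersection \cite{MRST}, and collisions of three or four poles have been studied in detail \cite{MRST,RT,DT}. Rashkovskii and Thomas \cite{RT} expressed the limit for a given family in terms of the limits of all the powers of its ideals. This does not tell us which singularities occur. Even the isotropic case is hard: Nivoche \cite{Niv} showed that a general set of $N$ points, contracted by homotheties, produces $N^{1/n}\log\|z\|$ exactly when the bound in Nagata's conjecture holds for it. That bound was proved only recently, in the plane \cite{O1} and for large $N$ in higher dimension \cite{O3}.

We give an answer with two sides. On the one hand, large classes of singularities which depend on finitely many parameters do occur, with every sufficiently large number of poles. This holds for all ideals of finite length in $\C^n$. In $\C^2$ it also holds with arbitrary real exponents, in particular for every local indicator whose Newton diagram is a broken line. On the other hand, for each $N$ the local indicators which occur form a finite dimensional set, and most local indicators do not occur at all.

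In Section \ref{definition} we define the singularities under study and a local notion of splitting, on which all the constructions rest. Section \ref{main} contains the statements, and Sections \ref{pfglue} to \ref{pfdim} the proofs. Section \ref{compprev} compares the results with earlier work and says which ideas are borrowed from it.

\section{Definitions}
\label{definition}

\begin{defn}
A \emph{weight} is a germ $\Psi$ of plurisubharmonic function at $0\in\C^n$ such that $e^\Psi$ is continuous and vanishes exactly at $0$. Its \emph{mass} is $\tau_\Psi:=(dd^c\Psi)^n(\{0\})$.
\end{defn}

The mass does not change when $\Psi$ is modified by a bounded term \cite{Dem}. We will meet four kinds of weights.

{\bf Local indicators.} We only consider those local indicators \cite{LR} which are finite outside the origin. They have the form
$$
\Psi(z)=\max_{\alpha\in P}\sum_j\alpha_j\log|z_j|,\quad z\in\D^n,
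$$
where $P\subset\R_+^n$ is closed and convex, $P+\R_+^n=P$, and $\Gamma_\Psi:=\R_+^n\setminus P$ is bounded and nonempty. They are maximal outside $0$, and $\tau_\Psi=n!\vol\Gamma_\Psi$ \cite{Ra00}.

{\bf Elementary indicators.} For $m=(m_1,\dots,m_n)$ with positive real entries, put
$$
\Phi_m(z):=\max_j m_j\log|z_j| .
$$
Its mass is $m_1\cdots m_n$. The elementary local indicators of \cite{TT} are obtained from these by linear changes of coordinates. We call $\Phi_{(1,\dots,1)}$ a \emph{simple pole}. If $f$ is a germ of finite holomorphic map $(\C^n,0)\to(\C^n,0)$ of multiplicity $e$, then $\Phi_m\circ f$ has mass $e\,m_1\cdots m_n$.

{\bf Ideals.} Let $\mathcal I$ be a proper ideal of finite length in $\mathcal O_{\C^n,0}$, with generators $g_k$. The weight $\log|\mathcal I|:=\max_k\log|g_k|$ has for mass the Hilbert-Samuel multiplicity $e(\mathcal I)$.

{\bf Weights of finite type.} These are the weights which can be written
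\begin{equation}
\label{fintype}
\Psi=\max_l\sum_k\alpha_{lk}\log|g_k|
\end{equation}
with finitely many nonzero holomorphic germs $g_k$ and finitely many real numbers $\alpha_{lk}\ge0$. This class is stable under sums, maxima and multiplication by positive numbers. It contains the weights $\log|\mathcal I|$ and the local indicators for which $P$ is a polyhedron.

\begin{defn}
The \emph{Green function} $G_\Psi$ of a weight $\Psi$ is the upper regularization of
$$
\sup\{u\in PSH(\Omega): u\le0,\ u\le\Psi+O(1)\mbox{ near }0\}.
$$
We say that $\Psi$ is \emph{attained by $N$ simple poles} if there are sets $S_k\subset\Omega$ of $N$ points, all tending to $0$, such that $G_{S_k}\to G_\Psi$ locally uniformly on $\Omega\setminus\{0\}$.
\end{defn}

We use three known facts.
\begin{enumerate}
\item[(F1)] $G_\Psi$ tends to $0$ at $\partial\Omega$, and $(dd^cG_\Psi)^n=\tau_\Psi\delta_0$. If $\Psi$ is maximal outside $0$, then $G_\Psi=\Psi+O(1)$ near $0$. See \cite{Ra06} and \cite[Section 2]{RT}.
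\item[(F2)] If sets $S_k$ of $N$ points tend to $0$ and $G_{S_k}\to g$ in $L^1_{loc}$, then the convergence is locally uniform on $\Omega\setminus\{0\}$, and $(dd^cg)^n=N\delta_0$ \cite[Theorem 3.1]{RT}.
\item[(F3)] If $u\le v$ are plurisubharmonic on $\Omega$, tend to $0$ at $\partial\Omega$ and satisfy $(dd^cu)^n=(dd^cv)^n=N\delta_0$, then $u=v$ \cite[Lemma 6.3]{Ra06}.
\end{enumerate}
By (F1) and (F2), a weight attained by $N$ simple poles has mass $N$.

\begin{defn}
\label{split}
Let $\Theta_1,\dots,\Theta_r$ be weights and $0<\lambda<1$. A \emph{$\lambda$-model} for this list is a plurisubharmonic function $u$, locally bounded outside a finite set, for which there are distinct \emph{marked points} $q_1,\dots,q_r$ and charts $g_i$ centered at $q_i$ with
$$
u\le\lambda\,\Theta_i\circ g_i+O(1)\quad\mbox{near }q_i,\quad 1\le i\le r .
$$
A weight $\Psi$ \emph{splits} into $\Theta_1,\dots,\Theta_r$, written $\Psi\succ(\Theta_1,\dots,\Theta_r)$, if for every $\lambda<1$ and every small ball $B$ centered at $0$ there is a $\lambda$-model on $B$ which equals $\Psi$ outside a compact subset of $B$.
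\end{defn}

This relation does not involve $\Omega$. It is preserved by changes of coordinates, and by multiplying all the weights by the same positive number.

\begin{lemma}
\label{glue}
Let $\Psi,\Theta_1,\dots,\Theta_r$ be weights.

{\rm (a)} Suppose that for each $\lambda<1$ there are $\lambda$-models $u_k$ on a fixed ball centered at $0$ with $e^{u_k}\to e^\Psi$ uniformly. Then $\Psi\succ(\Theta_1,\dots,\Theta_r)$.

\noindent In the remaining statements, assume that $\Psi\succ(\Theta_1,\dots,\Theta_r)$.

{\rm (b)} In Definition \ref{split}, one may replace $\Psi$ by any plurisubharmonic function $\varphi=\Psi+O(1)$.

{\rm (c)} Let $u$ be a $\lambda$-model for a list containing $\Psi$, with corresponding marked point $q$, and let $\lambda'<\lambda$. By modifying $u$ in an arbitrarily small neighborhood of $q$, one obtains a $\lambda'$-model for the list in which $\Psi$ is replaced by $\Theta_1,\dots,\Theta_r$. In particular, splitting is transitive.

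{\rm (d)} Let $n=2$ and let $E$ be a line through $0$. The models in Definition \ref{split} can be chosen so that $q_1=0$, the coordinate axes of the chart $g_1$ are transverse to $E$, and $q_i\notin E$ for $i\ge2$.
\end{lemma}

This is proved in Section \ref{pfglue}. The link with Green functions is the following.

\begin{lemma}
\label{crit}
If $\Psi$ has mass $N$ and splits into $N$ simple poles, then it is attained by $N$ simple poles.
\end{lemma}

\begin{proof}
Since $\Omega$ is hyperconvex, there is a negative $\varphi\in PSH(\Omega)$ which tends to $0$ at $\partial\Omega$ and equals $\Psi+O(1)$ near $0$. By Lemma \ref{glue}(b), there are $\lambda_k\to1$ and $\lambda_k$-models $u_k$ on $\Omega$ which equal $\varphi$ outside balls shrinking to $0$. They are negative by the maximum principle. If $S_k$ is the set of marked points of $u_k$, then $G_{S_k}\ge u_k/\lambda_k$.

Thus every subsequence of $(G_{S_k})$ has a further subsequence converging in $L^1_{loc}$ to a plurisubharmonic function $g$ with $\varphi\le g\le0$. Also $g\le\log\|z\|+O(1)$. By (F2), the convergence is locally uniform outside $0$, and $g$ is maximal there.

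A competitor $u$ for $G_\Psi$ satisfies $u\le g+O(1)$ near $0$. So for every $\eps>0$ we have $u\le(1-\eps)g$ near $0$, and then everywhere by maximality. Hence $G_\Psi\le g$, and (F3) gives $g=G_\Psi$.
\end{proof}

\section{Main Results}
\label{main}

We begin with elementary indicators. They are the building blocks for the other results.

\begin{theorem}
\label{elem}
Let $m_1,\dots,m_n\ge2$ be real numbers, at least one of which is $\ge3$. If $N=m_1\cdots m_n$ is an integer, then $\Phi_m$ splits into $N$ simple poles, and is attained by $N$ simple poles.
\end{theorem}

The proof, in Section \ref{pfelem}, adapts the method recently found for Seshadri constants; see Section \ref{compprev}.

A general singularity can often be split into elementary ones, but their masses will not be integers. The main work in the next two theorems is to move mass from one piece to another without changing the limit.

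\begin{theorem}
\label{plane}
Let $\Psi$ be any weight of finite type in $\C^2$. For all sufficiently large $N$, the weight $(N/\tau_\Psi)^{1/2}\Psi$ is attained by $N$ simple poles.
\end{theorem}

\begin{theorem}
\label{ideal}
Let $\mathcal I$ be any proper ideal of finite length in $\mathcal O_{\C^n,0}$. For all sufficiently large $N$, the weight $(N/e(\mathcal I))^{1/n}\log|\mathcal I|$ is attained by $N$ simple poles.

More generally, let $f$ be a finite germ of multiplicity $e$ such that no coordinate axis is contained in the set of critical values of $f$. There is $m_0=m_0(f)$ such that $\Phi_m\circ f$ is attained by $N$ simple poles whenever
$$
m_1,\dots,m_{n-1}\ge5,\qquad m_n\ge m_0,\qquad e\,m_1\cdots m_n=N\in\N .
$$
\end{theorem}

These are proved in Sections \ref{pfplane} and \ref{pfideal}.

One might now expect all weights to behave in the same way. This is false. Let $\mathcal A_N$ be the set of local indicators attained by $N$ simple poles, and define a distance on local indicators by
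$$
d(\Psi,\Psi'):=\vol(\Gamma_\Psi\,\triangle\,\Gamma_{\Psi'}).
$$
Let $\mathcal K$ be the set of local indicators with $\Phi_{(2,\dots,2)}\le\Psi\le\Phi_{(1,\dots,1)}$. It is convex, and it is compact for $d$ by Blaschke's selection theorem.

\begin{theorem}
\label{dim}
{\rm (i)} If $\Psi\in\mathcal A_N$, then for every integer $p\ge1$,
$$
\#(p\Gamma_\Psi\cap\N^n)\le N\binom{p+n-1}{n}.
$$

{\rm (ii)} For $0<\delta<1$, a subset of $\mathcal A_N$ whose points have mutual distances at least $\delta$ has at most $C(n,N)\,\delta^{-n(n+1)N}$ elements. So $\mathcal A_N$ has box dimension at most $n(n+1)N$.

{\rm (iii)} For all $\Psi$ in a dense $G_\delta$ subset of $\mathcal K$, there is no $t>0$ and no $N$ such that $t\Psi$ is attained by $N$ simple poles.
\end{theorem}

The proof is in Section \ref{pfdim}.

Remarks. (a) The bounds in Theorem \ref{elem} cannot be dropped. In $\C^2$, if $N\ge2$, $N-1<m_1<N$ and $m_2=N/m_1$, then (i) fails for $p=1$. If $m_1=m_2=\sqrt8$, then (i) fails for $p=17$, because $1225>1224$.

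(b) For a fixed $N\ge9$, Theorem \ref{elem} shows that every number in $[2,\sqrt N]$ is the Lelong number of a limit of Green functions with $N$ poles in $\C^2$.

(c) The indicators with polygonal Newton diagrams are dense in $\mathcal K$. The proof of (iii) therefore shows that the threshold for $N$ in Theorem \ref{plane} is unbounded on every open subset of $\mathcal K$.

\section{Proof of Lemma \ref{glue}}
\label{pfglue}

We use one construction. Let $\varphi=\Psi+O(1)$ be plurisubharmonic near $0$. Fix $C>0$, $\lambda<1$ and a small ball $B$. All balls are centered at $0$.

Take a ball $B_1\Subset B$, and $A$ so large that $\lambda(\varphi+C)-A<\varphi$ near $\partial B_1$. Since $\varphi\to-\infty$ at $0$, there is a ball $B_2\Subset B_1$ with $\lambda(\varphi-C)-A>\varphi$ near $\partial B_2$. Let $B'=\frac12B_2$. If $u$ is a $\lambda$-model on $B$ with $|u-\varphi|\le C$ on $B\setminus B'$, put
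$$
\tilde u:=\begin{cases}
\lambda u-A&\mbox{on }B_2,\\
\max(\lambda u-A,\varphi)&\mbox{on }B_1\setminus B_2,\\
\varphi&\mbox{on }B\setminus B_1.
\end{cases}
$$
This is a $\lambda^2$-model, with the same marked points and charts as $u$.

For (a), apply this with $\varphi=\Psi$, $C=1$ and $u=u_k$, $k$ large. For (b), take $C\ge\sup|\varphi-\Psi|$ and a model $u$ equal to $\Psi$ outside $B'$.

For (d), take a model $u$ equal to $\Psi$ outside a very small ball, and compose it with $z\mapsto q_1+Lz$, where $L$ is a linear map close to the identity. The result differs from $\Psi$ by at most $1$ on $B\setminus B'$, so the construction applies. A generic $L$ gives the required position.

For (c), let $g$ be the chart at $q$ and let $\lambda'<\lambda''<\lambda$. The function $u$ is bounded near a small sphere around $q$. So for large $A$, the function $\max(u,\lambda''\Psi\circ g-A)$ equals $u$ near that sphere. It equals $\lambda''\Psi\circ g-A$ near $q$, because $\lambda''<\lambda$. Substitute it for $u$ inside the sphere. Then, in a still smaller neighborhood of $q$, replace $\Psi$ by a $(\lambda'/\lambda'')$-model given by Definition \ref{split}. \qed

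\section{Proof of Theorem \ref{elem}}
\label{pfelem}

\begin{lemma}
\label{axis}
Let $f$ be a finite germ of multiplicity $e$, such that the $j$-th axis is not contained in its set of critical values. Let $m',m''$ have positive entries and coincide with $m$ except in the $j$-th place, where $m'_j+m''_j=m_j$. Then $\Phi_m\circ f$ splits into $\Phi_{m'}\circ f$ and $e$ copies of $\Phi_{m''}$.
\end{lemma}

\begin{proof}
In $\Phi_m\circ f$, replace $m_j\log|f_j|$ by $m'_j\log|f_j|+m''_j\log|f_j-c|$, with $c\neq0$ small. The poles are $0$ and the $e$ preimages of a regular value on the $j$-th axis, and they have the required types. Let $c\to0$ and use Lemma \ref{glue}(a).
\end{proof}

\begin{prop}
\label{thin}
If $a\ge2$ and $b\ge3$ are real numbers, then $\Phi_{(b,a)}\succ\Phi_{(ab,1)}$.
\end{prop}

Let us first deduce the theorem. We may assume $m_1\ge3$. Let $u(z_1,z_2)$ be a $\lambda$-model for $\Phi_{(m_1m_2,1)}$, equal to $\Phi_{(m_1,m_2)}$ outside a small ball. Inside that ball both functions are very negative, by the maximum principle. So $\max(u,m_3\log|z_3|,\dots,m_n\log|z_n|)$ equals $\Phi_m$ outside a small neighborhood of $0$, and it is a $\lambda$-model for $\Phi_{(m_1m_2,1,m_3,\dots,m_n)}$. Repeating this with the other variables, we get $\Phi_m\succ\Phi_{(N,1,\dots,1)}$. By Lemma \ref{axis} with $f$ the identity, the latter splits into $N$ simple poles. Lemma \ref{crit} concludes.

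We now prove Proposition \ref{thin}. Put $W:=ab$.

\begin{defn}
Let $\rho>0$. A finite dimensional space $V$ of holomorphic functions on an open subset of $\C^2$ is \emph{$\rho$-full} if, in some chart $(s,t)$ centered at some point, the Taylor coefficients of the monomials $s^it^j$ with $i/W+j<\rho$ can be prescribed arbitrarily by an element of $V$.
\end{defn}

This property is not affected if $V$ is multiplied by a function which does not vanish at the point. It is a rank condition, so it survives a small translation of the chart. For the same reason, suppose that a space $V_0$ is $\rho$-full at $q$, and has a basis made of uniform limits near $q$ of functions $F_\eps\circ\phi_\eps$. Here $F_\eps\in V$, and the $\phi_\eps$ are local biholomorphisms, the same for all members of the basis. Then $V$ is $\rho$-full. We refer to this as \emph{semicontinuity}.

For a bounded set $K\subset\R^2$, let $M(K)$ be the space of functions on $(\C^*)^2$ spanned by the monomials $x^iy^j$, $(i,j)\in K\cap\Z^2$. Call a convex body $K$ \emph{good} if for each $\lambda<1$ there is a compact set $K'\subset\operatorname{int}K$ such that $M(pK')$ is $\lambda p$-full for all large integers $p$. Let $\ell(x)$ be the length of the vertical chord of $K$ over $x$. The \emph{vertical compression} of $K$ is the convex body $\{0\le y\le\ell(x)\}$, taken over the projection of $K$. It has the same area as $K$. The horizontal compression is defined likewise.

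\begin{lemma}
\label{good}
{\rm (i)} The triangle $\Delta$ with vertices $(0,0)$, $(W,0)$, $(0,1)$ is good.

{\rm (ii)} The image of a good body under $GL_2(\Z)$ is good.

{\rm (iii)} If the vertical or the horizontal compression of $K$ is good, so is $K$.
\end{lemma}

\begin{proof}
(i) The space $M(\lambda p\Delta)$ is $\lambda p$-full at the origin, hence at nearby points of $(\C^*)^2$. Let $K'\subset\operatorname{int}\Delta$ be a compact neighborhood of a translate of $\lambda\Delta$. For large $p$, the set $pK'$ contains an integer translate of $\lambda p\Delta$, so $M(pK')$ contains the product of $M(\lambda p\Delta)$ by a monomial.

(ii) The group $GL_2(\Z)$ acts by automorphisms of $(\C^*)^2$.

(iii) By (ii) it is enough to treat the vertical compression. Let $K_1$ be a compact subset of its interior. There are $\delta>0$ and a convex body $K'\subset\operatorname{int}K$, with chord function $\ell'$, such that $K_1\subset\{0<y\le\ell'(x)-\delta\}$. Let $p\ge1/\delta$ and $(i,j)\in pK_1\cap\Z^2$. The chord of $pK'$ over $i$ contains $j+1$ consecutive lattice points, so $x^iy^k(y-1)^j\in M(pK')$ for some $k$. After the substitution $y=1+\eps t$ and division by $\eps^j$, this function tends to $x^it^j$. By semicontinuity, $M(pK')$ is $\rho$-full if $M(pK_1)$ is.
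\end{proof}

Put
$$
h:=\min(a/2,b/3)\ge1,\qquad B:=W/h=\max(2b,3a)\ge6h .
$$
Choose the integer $l$ such that $0<W-lh\le h$, and let $\sigma:=(W-lh)/B\in(0,1)$. Let $K$ be the quadrilateral with vertices
$$
(0,0),\quad((1-\sigma)B,0),\quad(h,h),\quad(0,\sigma B).
$$
It is convex because $\sigma(1-\sigma)B\le h$, and its area is $hB/2=W/2$.

{\bf Step 1: $K$ is good.}
Apply $(x,y)\mapsto(x-y,y)$ and compress vertically. We get the triangle with vertices $(-\sigma B,0)$, $((1-\sigma)B,0)$, $(0,h)$. Now apply $(x,y)\mapsto(x+ly,y)$. Since $lh=W-\sigma B\ge(1-\sigma)B$, the new triangle projects onto $[-\sigma B,lh]$, an interval of length $W$. Its area is $W/2$, so its vertical compression is a triangle of base $W$ and height $1$. The horizontal compression of that triangle is $\Delta$. Lemma \ref{good} shows that $K$ is good.

{\bf Step 2: leading exponents at a node.}
Give $x$ the degree $1/b$ and $y$ the degree $1/a$. Let $V_p$ be the space of polynomials of degree at most $p$. Then $\dim V_p\ge p^2W/2$.

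The irreducible polynomial $C:=y^2-x^2-x^3$ has degree $1/h$. In the local coordinates
$$
\xi:=y-x\sqrt{1+x},\qquad\eta:=y+x\sqrt{1+x}
$$
at the origin, $C=\xi\eta$. Order the monomials $\xi^i\eta^j$ by the value of $\sigma i+(1-\sigma)j$, and in case of a tie by the value of $i$. For $F\ne0$, let $\operatorname{in}F$ be the exponent of the first monomial occurring in $F$. This exponent is additive on products.

Let $F_0$ be a polynomial not divisible by $C$. The curve $C=0$ is parametrized by $x=\zeta^2-1$, $y=\zeta(\zeta^2-1)$. On it, $F_0$ becomes a nonzero polynomial in $\zeta$ of degree at most $B\deg F_0$. So the orders $I,J$ of $F_0$ on the two branches $\eta=0$ and $\xi=0$ satisfy $I+J\le B\deg F_0$. Both $\xi^I$ and $\eta^J$ occur in $F_0$, and
$$
\min(\sigma I,(1-\sigma)J)\le\sigma(1-\sigma)(I+J).
$$
Hence $\operatorname{in}F_0\in(\deg F_0)\,T$, where $T$ is the triangle with vertices $(0,0)$, $((1-\sigma)B,0)$, $(0,\sigma B)$. Any nonzero $F\in V_p$ can be written $C^kF_0$ with such an $F_0$, and $\deg F_0\le p-k/h$. Therefore
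$$
\operatorname{in}F\in\tfrac kh\,(h,h)+\big(p-\tfrac kh\big)T\subset pK .
$$

The set $E_p:=\{\operatorname{in}F:F\in V_p\setminus\{0\}\}$ has $\dim V_p$ elements, and $pK$ contains $p^2W/2+O(p)$ lattice points. So $E_p$ misses only $O(p)$ of them.

Let $K'\subset\operatorname{int}K$ be compact and let $\gamma\in2pK'\cap\Z^2$. The set $pK$ contains a disk centered at $\gamma/2$, with radius a fixed multiple of $p$. This disk is invariant under $\alpha\mapsto\gamma-\alpha$. For large $p$, it thus contains a lattice point $\alpha$ such that $\alpha$ and $\gamma-\alpha$ both lie in $E_p$. Then $\gamma\in E_{2p}$.

For each such $\gamma$, choose $F_\gamma\in V_{2p}$ with $\operatorname{in}F_\gamma=\gamma$. If $\sigma'>\sigma$ is close enough to $\sigma$, then $\gamma$ is the only exponent in $F_\gamma$ minimizing $\sigma'i+(1-\sigma)j$. So suitable multiples of $F_\gamma(\eps^{\sigma'}\xi,\eps^{1-\sigma}\eta)$ tend to the monomial of exponent $\gamma$, locally uniformly on $\C^2$. By Step 1 and semicontinuity, for each $\lambda<1$ the space $V_p$ is $\lambda p$-full for all large even $p$.

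{\bf Step 3: the model.}
For such a $p$, let $k_1:=\lfloor pb\rfloor+1$ and $k_2:=\lfloor pa\rfloor+1$. By fullness there are $R_1,R_2\in V_p$ such that, in a chart $(s,t)$, the polynomials $F_1:=x^{k_1}-R_1$ and $F_2:=y^{k_2}-R_2$ only contain monomials $s^it^j$ with $i/W+j\ge\lambda p$. Then $\log|F_1|$ and $\log|F_2|$ are at most $\lambda p\,\Phi_{(W,1)}(s,t)+O(1)$. Put
$$
u:=\max\Big(\frac b{k_1}\log|F_1|,\ \frac a{k_2}\log|F_2|\Big).
$$
At infinity, $R_1$ and $R_2$ are $O(e^{p\Phi_{(b,a)}})$, while $k_1/b>p$ and $k_2/a>p$. So $u-\Phi_{(b,a)}\to0$ at infinity. In particular $\{F_1=F_2=0\}$ is compact, hence finite. For large $p$, the function $u$ is thus a $\lambda^2$-model for $\Phi_{(W,1)}$.

So are the functions $u(\eps^{-1/b}x,\eps^{-1/a}y)+\log\eps$. As $\eps\to0$, their exponentials tend to $e^{\Phi_{(b,a)}}$ uniformly on bounded sets. Lemma \ref{glue}(a) finishes the proof. \qed

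\section{Proof of Theorem \ref{plane}}
\label{pfplane}

Here $n=2$. By homogeneity, Proposition \ref{thin} gives
\begin{equation}
\label{reshape}
\Phi_{(a,b)}\succ\Phi_{(ab/s,\,s)}\quad\mbox{for every }s\in\big(0,\tfrac13\min(a,b)\big].
\end{equation}
We will apply \eqref{reshape} at points of a blow-up. The parameter $s$ is free, and will serve to transfer a prescribed amount of mass from the origin to those points.

Let $\Psi$ be as in \eqref{fintype}, and let $\nu:=\min_l\sum_k\alpha_{lk}\operatorname{ord}_0g_k>0$ be its Lelong number. Blow up the origin. We denote by $E$ the exceptional line, and use the same letter for a function and its pull-back.

If a linear form $h$ does not vanish on the direction $q\in E$, it is an equation of $E$ near $q$. There, $\Psi-\nu\log|h|$ is again of the form \eqref{fintype}. It is bounded near $q$, except for finitely many points $q_1,\dots,q_k$. At these points it defines weights of finite type $\Psi_1,\dots,\Psi_k$, which we call the \emph{transforms} of $\Psi$. Say that a weight is \emph{elementary} if it equals $\Phi_m+O(1)$ in some chart.

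\begin{lemma}
\label{tree}
{\rm (i)} $\tau_\Psi=\nu^2+\sum_i\tau_{\Psi_i}$.

{\rm (ii)} For large $d$, all the weights obtained from $\Psi$ by taking transforms $d$ times are elementary.
\end{lemma}

\begin{proof}
(i) For $R$ large, define $\Psi^R$ by replacing $\Psi_i$ with $\max(\Psi_i,-R)$ near each $q_i$. Then $\Psi^R=\nu\log\|z\|+O(1)$ has mass $\nu^2$ at $0$. By Stokes' theorem, $\Psi$ and $\Psi^R$ have the same total Monge-Amp\`ere mass on a small ball. The same is true of $\Psi_i$ and $\max(\Psi_i,-R)$ on a neighborhood of $q_i$. The only mass which these last two functions put on $E$ is $\tau_{\Psi_i}\delta_{q_i}$, for the first one. Since $\log|h|$ is pluriharmonic off $E$, the mass of $\Psi^R$ on the punctured ball exceeds that of $\Psi$ by $\sum_i\tau_{\Psi_i}$.

(ii) By embedded resolution of the curve $\prod g_k=0$, after finitely many steps all the $g_k$ are monomials up to units. The transforms are then, up to bounded terms, local indicators with polygonal Newton diagrams. Such an indicator has at most two transforms, of the same kind. Their edges come respectively from the edges of slope $>-1$ and $<-1$, and the slopes change by one step of the subtractive Euclidean algorithm. So two distinct edges cannot stay in the same diagram forever. A diagram with a single edge is that of an elementary indicator.
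\end{proof}

\begin{lemma}
\label{star}
Let $g_0,\dots,g_k$, $k\ge1$, be equations of smooth curves through $0$ with distinct tangents, and let $h$ be a linear form vanishing on none of these tangents. Let $s_i,M_i>0$, $\nu:=\sum_is_i$, $\phi:=\sum_is_i\log|g_i|$, and
$$
\Xi:=\max\Big(\phi,\ \max_i\big(\phi-s_i\log|g_i|+(s_i+M_i)\log|h|\big)\Big).
$$
Then $\Xi\succ(\Phi_{(\nu+M_0,s_0)},\dots,\Phi_{(\nu+M_k,s_k)})$.
\end{lemma}

\begin{proof}
Let $q_i\in E$ be the tangent direction of $g_i=0$. Near the other points of $E$, we have $\Xi=\nu\log\|z\|+O(1)$. Near $q_i$, in the coordinates $x=h$, $t=g_i/h$,
\begin{equation}
\label{local}
\Xi=\nu\log|x|+\max(M_i\log|x|,s_i\log|t|)+O(1).
\end{equation}
We will modify $\max(\Xi,-R)$, for large $R$, near each $q_i$. Fix $i$ and drop it from the notation. Put $x=\rho X$ and $t=\rho^{M/s}T$, where $\rho^{\nu+M}=e^{-R}$. On open sets which exhaust $\C^*\times\C$ as $R\to\infty$, the function $\max(\Xi,-R)+R$ differs by a uniformly bounded amount from
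$$
H:=\max\big(0,\ (\nu+M)\log|X|,\ \nu\log|X|+s\log|T|\big).
$$
Consider the plurisubharmonic function on $\C^*\times\C$
$$
U:=\lambda\max\big((\nu+M)\log|X-1|,\ \nu\log|X|+s\log|T|\big)+(1-\lambda)\nu\log|X|.
$$
It is a $\lambda$-model for $\Phi_{(\nu+M,s)}$, with marked point $(1,0)$. Outside a neighborhood of that point,
$$
H-U=(1-\lambda)\max\big(-\nu\log|X|,\ M\log|X|,\ s\log|T|\big)+O(1),
$$
and this tends to $+\infty$ at infinity in $\C^*\times\C$.

So there are a constant $A$ and compact neighborhoods $L_1\Subset L_2$ of $(1,0)$, independent of $R$, such that $U+A-R$ is larger than $\max(\Xi,-R)$ near $\partial L_1$ and smaller near $\partial L_2$. We use $U+A-R$ on $L_1$, and the maximum of the two functions on $L_2\setminus L_1$. For large $R$, the modifications for different $i$ take place on disjoint sets which shrink to the origin. The exponentials of the resulting models tend uniformly to $e^\Xi$, and Lemma \ref{glue}(a) applies.
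\end{proof}

\begin{prop}
\label{quant}
For every weight $\Psi$ of finite type in $\C^2$, there is $\eta>0$ with the following property. For all small enough $\kappa>0$, we have $\Psi\succ(\Theta_0,\dots,\Theta_r)$, where
\begin{itemize}
\item each $\Theta_j$ is of the form $\Phi_{(a,b)}$ with $a,b\ge\eta$;
\item $\sum_j\tau_{\Theta_j}=\tau_\Psi$;
\item $\tau_{\Theta_j}\in\kappa\Z$ for $j\ge1$.
\end{itemize}
\end{prop}

\begin{proof}
We argue by induction on the smallest $d$ for which the conclusion of Lemma \ref{tree}(ii) holds. If $\Psi$ is elementary, take $r=0$. Otherwise $\Psi$ has $k\ge1$ transforms, and the proposition holds for them with a common constant $\eta_1$. Put
$$
\eta:=\min\big(\eta_1/6,\ \nu/(4k)\big),
$$
and let $\kappa\le\nu\eta$ be small.

Each $\Psi_i$ splits into pieces with masses in $\kappa\Z$, which we call \emph{finished}, and one remaining piece, of mass $\tau_i'\ge\eta_1^2$. Choose $s_i\in[\eta,2\eta]$ such that
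\begin{equation}
\label{tune}
\tau_i'+\nu s_i\in\kappa\Z ,
\end{equation}
and put $M_i:=\tau_i'/s_i\ge s_i$. By \eqref{reshape}, we may replace the remaining piece by $\Phi_{(M_i,s_i)}$. Put $s_0:=\nu-\sum_{i\ge1}s_i\ge\nu/2$. We claim that $\Psi$ splits into the finished pieces and
\begin{equation}
\label{newlist}
\Phi_{(\nu,s_0)},\quad\Phi_{(\nu+M_1,s_1)},\quad\dots,\quad\Phi_{(\nu+M_k,s_k)} .
\end{equation}
This will end the proof, with $\Theta_0=\Phi_{(\nu,s_0)}$. Indeed, the last $k$ masses lie in $\kappa\Z$ by \eqref{tune}. The masses in \eqref{newlist} add up to $\nu^2+\sum\tau_i'$, so the total mass is $\tau_\Psi$ by Lemma \ref{tree}(i).

Fix $\lambda<1$ and a small ball $B$. Choose $q_0\in E$ distinct from the other $q_i$, a linear form $g_0$ vanishing on the direction $q_0$, and a linear form $h$ vanishing on none of the directions $q_0,\dots,q_k$.

Near each $q_i$, $i\ge1$, replace $\Psi_i$ by a $\lambda$-model $u_i$ for the splitting just described, equal to $\Psi_i$ outside a very small neighborhood of $q_i$. By Lemma \ref{glue}(d), we may assume that the marked points of the finished pieces are off $E$, and that the marked point of $\Phi_{(M_i,s_i)}$ is $q_i$ itself, with a chart $(\zeta_1,\zeta_2)$ whose axes are transverse to $E$.

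The curve $\zeta_2=0$ is then the strict transform of a smooth curve $g_i=0$ through the origin. In the coordinates $x=h$, $t=g_i/h$, we have $\zeta_2=O(|t|)$ and $\zeta_1=O(|x|+|t|)$. Since $M_i\ge s_i$,
$$
u_i\le\lambda\max(M_i\log|x|,s_i\log|t|)+O(1)\quad\mbox{near }q_i .
$$
Let $u$ be equal to $\nu\log|h|+u_i$ near $q_i$, $1\le i\le k$, and to $\Psi$ elsewhere. It descends to a plurisubharmonic function on $B$, locally bounded outside a finite set, and equal to $\Psi$ outside a compact subset of $B$.

Define $M_0>0$ by $\lambda(\nu+M_0)=\nu$, and let $\Xi$ be the weight of Lemma \ref{star} for these data. We check that $u\le\lambda\Xi+O(1)$ near each point of $E$.
\begin{itemize}
\item Near $q_i$, $i\ge1$, this follows from \eqref{local} and the estimate for $u_i$.
\item Near $q_0$, we have $u\le\nu\log|x|+O(1)$ and $\Xi\ge(\nu+M_0)\log|x|+O(1)$.
\item Elsewhere, $u\le\nu\log\|z\|+O(1)$ and $\Xi=\nu\log\|z\|+O(1)$.
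\end{itemize}
So $u$ is a $\lambda$-model for $\Xi$ and the finished pieces. Apply Lemmas \ref{star} and \ref{glue}(c), and note that $\Phi_{(\nu+M_0,s_0)}\le\Phi_{(\nu,s_0)}$ near $0$. We obtain a $\lambda^2$-model for the finished pieces and \eqref{newlist}. This proves the claim.
\end{proof}

To prove Theorem \ref{plane}, let $t:=(N/\tau_\Psi)^{1/2}$ and $\kappa:=t^{-2}$. For large $N$, Proposition \ref{quant} splits $t\Psi$ into elementary indicators $t\Theta_j$ with exponents at least $3$. Their masses add up to $N$, and are integers for $j\ge1$, hence also for $j=0$. By Theorem \ref{elem} and transitivity, $t\Psi$ splits into $N$ simple poles. We conclude with Lemma \ref{crit}. \qed

\section{Proof of Theorem \ref{ideal}}
\label{pfideal}

The first statement follows from the second. Indeed $\mathcal I$ has a reduction generated by $n$ functions $f_1,\dots,f_n$ \cite[Chapter 8]{HS}. Then $\log|\mathcal I|=\max_j\log|f_j|+O(1)$, and $f$ has multiplicity $e(\mathcal I)$. After composing $f$ with a generic linear map, no axis is contained in the set of critical values. Take all the $m_j$ equal to $(N/e(\mathcal I))^{1/n}$.

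The second statement reduces to the following.

\begin{prop}
\label{exchange}
There is $m_0=m_0(f)\ge3$ such that, if $s_1,\dots,s_{n-1}\in[2,3]$, $t\ge m_0$ and $e\,s_1\cdots s_{n-1}t$ is an integer, then $\Phi_{(s_1,\dots,s_{n-1},t)}\circ f$ splits into that number of simple poles.
\end{prop}

To see this, choose $s_1\in[2,3]$ so that $(m_1-s_1)m_2\cdots m_n$ is an integer. By Lemma \ref{axis}, $\Phi_m\circ f$ splits into $\Phi_{(s_1,m_2,\dots,m_n)}\circ f$ and $e$ elementary indicators to which Theorem \ref{elem} applies. Proceed in the same way with $m_2,\dots,m_{n-1}$. What remains is $\Phi_{(s_1,\dots,s_{n-1},m_n)}\circ f$, whose mass is an integer. Proposition \ref{exchange} and Lemma \ref{crit} then give the theorem.

We now prove Proposition \ref{exchange}. Write $f=(f',f_n)$, $s=(s_1,\dots,s_{n-1})$ and $\sigma:=s_1\cdots s_{n-1}$. We use the maximum norm on $\C^{n-1}$.

Moving the target of $f$ splits our weight into $e$ copies of $\Phi_{(s,t)}$, but $\sigma t$ need not be an integer. These $e$ poles lie on a connected curve $f'=c$. We will redistribute their mass along that curve, keeping the harmonic measures of its boundary circles unchanged.

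{\bf Step 1: the curve.}
Multiplying $f$ by a constant, we may assume that it maps a neighborhood of $0$ properly onto the polydisk of radius $2$, with $f^{-1}(0)=\{0\}$, and that the critical values meet the last axis only at $0$. By the Weierstrass preparation theorem, there are $\theta\in(0,1/5]$ and $r>0$ such that
\begin{equation}
\label{loj}
|w_n|\le\|w'\|^{5\theta}
\end{equation}
for every critical value $(w',w_n)$ with $\|w'\|<r$ and $|w_n|\le1$.

The map $f'$ is finite on its critical set near $0$. So its critical values lie in the zero set of a holomorphic germ $\delta\not\equiv0$ on $\C^{n-1}$. By the Nullstellensatz, after replacing $\delta$ by a power, $\delta\circ f'$ belongs to the ideal of the maximal minors of $df'$. Cramer's rule then gives holomorphic vector fields $\xi_1,\dots,\xi_{n-1}$ near $0$ such that
$$
df_k(\xi_j)=0\ \ (k\ne j,\ k<n),\qquad df_j(\xi_j)=\delta\circ f' .
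$$
Fix a unit vector $c^0$ such that $|\delta(\eps c^0)|$ is comparable to a power $\eps^{K_0}$ as $\eps\to0^+$. Put
$$
c:=\eps c^0,\qquad K:=K_0+2,\qquad m_0:=\max(4e,4K/\theta).
$$
For small $\eps$, the curve $Y:=\{f'=c,\ |f_n|<1\}$ is smooth.

The curve $Y$ is connected. Here is the classical argument. Take $r$ small. Over $\{\|w'\|<r,\ \delta\neq0\}$, the map $f'$ makes $\{|f_n|\le1\}$ into a fibre bundle. Its total space is connected, since $f^{-1}(0)=\{0\}$. So the monodromy permutes the components of $\overline Y$ transitively. But it fixes each boundary circle, because by \eqref{loj} the set $\{|f_n|=1\}$ fibres over the whole polydisk $\{\|w'\|<r\}$. Every component has a boundary, so there is only one.

By \eqref{loj}, $Y\cap\{|f_n|>\eps^{5\theta}\}$ is a union of $b\le e$ annuli, on which $f_n$ is a covering, of degrees $d_1,\dots,d_b$ with $\sum d_k=e$. Hence
$$
X:=Y\cap\{|f_n|<\eps^{4\theta}\}
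$$
is a connected bordered surface, with boundary circles $\gamma_1,\dots,\gamma_b$.

We also need a retraction onto $Y$. Let
$$
T:=\{\|f'-c\|<\eps^K,\ |f_n|<2\eps^\theta\}.
$$
For $z\in T$, follow for time $1$, starting from $z$, the vector field
$$
\sum_{j<n}(c_j-f_j(z))\,\xi_j/(\delta\circ f').
$$
Along the trajectory, $f'$ runs over the segment from $f'(z)$ to $c$. On this segment $|\delta|$ is comparable to $\eps^{K_0}$. So the end point $\pi(z)$ is well defined and holomorphic in $z$, and
\begin{equation}
\label{retract}
\pi(z)\in Y,\qquad\pi(z)=z+O(\eps^2),\qquad\pi=\operatorname{id}\mbox{ on }Y\cap T .
\end{equation}

{\bf Step 2: redistributing the mass.}
Let $\omega_k$ be the harmonic measure of $\gamma_k$ in $X$, a continuous function on $\overline X$. Let $D_0$ be the zero divisor of $f_n|_Y$, viewed as a measure. The sum of $\omega_k$ over the fibres of $f_n$ is harmonic on a disk and has boundary value $d_k$. Hence $\int\omega_k\,dD_0=d_k$.

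We claim that there is a finitely supported measure $D$ on $\overline X$, each of whose atoms has a mass in $\sigma^{-1}\Z\cap[3,\infty)$, such that
\begin{equation}
\label{periods}
\int\omega_k\,dD=t\,d_k,\qquad1\le k\le b .
\end{equation}

For $1\le i<b$, choose a path $\beta_i:[0,1]\to\overline X$ from $\gamma_b$ to $\gamma_i$. Consider the map
$$
J(x_1,\dots,x_{b-1}):=\sum_{i<b}(\omega_1,\dots,\omega_{b-1})(\beta_i(x_i)).
$$
The difference $J(x)-x$ takes the same values on opposite faces of the unit cube. So $J$ induces a map from the torus $\R^{b-1}/\Z^{b-1}$ to itself which is homotopic to the identity, and therefore onto.

Fix $\mu\in\sigma^{-1}\Z\cap[3,4]$. We get points $P_1,\dots,P_{b-1}\in\overline X$ such that the numbers
$$
r_k:=t\,d_k-\mu\sum_{i<b}\omega_k(P_i)
$$
belong to $\mu\Z$ for $k<b$. The sum $\sum_{k\le b}r_k=te-\mu(b-1)$ belongs to $\sigma^{-1}\Z$ by hypothesis, so $r_b$ does too. Moreover $r_k\ge t-4(e-1)\ge3$ for all $k$. Choose points $Q_k\in\gamma_k$. Then
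$$
D:=\mu\sum_{i<b}\delta_{P_i}+\sum_{k\le b}r_k\delta_{Q_k}
$$
proves the claim.

The total mass of $D$ is $te$, so the list $\mu_1,\dots,\mu_l$ of the masses of its atoms can take only finitely many values. From now on, $\eps\to0$ along a sequence on which this list is constant.

{\bf Step 3: the potential of $D$.}
Let $g$ be the negative Green function of $Y$, and $v:=\int g(\cdot,P)\,dD(P)$. We claim that
\begin{equation}
\label{potential}
v=(1+o(1))\,t\log|f_n|\quad\mbox{uniformly on }Y\cap\{|f_n|\ge\eps^{3\theta}\}.
\end{equation}
Let $z$ be a point of this set. The function $P\mapsto-g(z,P)$ is positive and harmonic on $Y\cap\{|f_n|<\eps^{3\theta}\}$. Each $\gamma_k$ is the middle circle of an annulus in $Y\cap\{\eps^{5\theta}<|f_n|<\eps^{3\theta}\}$, whose modulus tends to infinity. By Harnack's inequality, $g(z,\cdot)$ equals a constant $a_k(z)<0$ on $\gamma_k$, up to a factor $1+o(1)$ which is uniform in $z$. By the maximum principle,
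$$
g(z,P)=(1+o(1))\sum_ka_k(z)\,\omega_k(P),\qquad P\in\overline X .
$$
Integrate this against $D$ and against $tD_0$, and use \eqref{periods}. Since $\int g(\cdot,P)\,dD_0(P)=\log|f_n|$, we obtain \eqref{potential}.

{\bf Step 4: the model.}
Fix $\lambda<1$ and put $\ell:=\theta\log(1/\eps)$. On $T$, consider the plurisubharmonic function
$$
\tilde v:=\lambda\,v\circ\pi-\tfrac32(1-\lambda)\,t\ell .
$$
By \eqref{retract} and \eqref{potential}, for small $\eps$,
$$
\tilde v>t\log|f_n|\ \mbox{ near }\{|f_n|=e^{-2\ell}\},\qquad
\tilde v<t\log|f_n|\ \mbox{ near }\{|f_n|=e^{-\ell}\}.
$$
So we define a plurisubharmonic function on the tube $\{\|f'-c\|<\eps^K\}$ by
$$
V:=\begin{cases}
\tilde v&\mbox{if }|f_n|\le e^{-2\ell},\\
\max(\tilde v,t\log|f_n|)&\mbox{if }e^{-2\ell}<|f_n|<e^{-\ell},\\
t\log|f_n|&\mbox{if }|f_n|\ge e^{-\ell}.
\end{cases}
$$
By \eqref{potential} and the maximum principle, $v\le-(1+o(1))t\ell$ on $Y\cap\{|f_n|\le2e^{-\ell}\}$. Hence $V\le-t\ell$ wherever $|f_n|\le e^{-\ell}$.

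Let $\psi:=\max_{j<n}s_j\log|f_j-c_j|$. Where $\|f'-c\|\ge\eps^K/2$, we have
$$
\psi\ge3\log(\eps^K/2)>-t\ell,
$$
because $t\theta\ge4K$. So $\max(\psi,V)=\max(\psi,t\log|f_n|)$ near the lateral boundary of the tube. The function $u$ equal to $\max(\psi,V)$ in the tube and to $\max(\psi,t\log|f_n|)$ outside is therefore plurisubharmonic on a fixed neighborhood of $0$.

It is locally bounded away from the atoms of $D$. At an atom of mass $\mu_i$, let $\zeta$ be a local coordinate on $Y$ centered there. Then $(f'-c,\zeta\circ\pi)$ is a chart, in which $u\le\lambda\Phi_{(s,\mu_i)}+O(1)$. As $\eps\to0$, the function $e^u$ tends uniformly to $\exp(\Phi_{(s,t)}\circ f)$. By Lemma \ref{glue}(a),
$$
\Phi_{(s,t)}\circ f\succ(\Phi_{(s,\mu_1)},\dots,\Phi_{(s,\mu_l)}).
$$
Each $\sigma\mu_i$ is an integer, each $\mu_i\ge3$, and $\sum\sigma\mu_i=e\sigma t$. Theorem \ref{elem} and transitivity finish the proof. \qed

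\section{Proof of Theorem \ref{dim}}
\label{pfdim}

Fix an integer $p\ge1$, and put $L:=N\binom{p+n-1}{n}$. Let $\mathcal P$ be the space of polynomials of degree less than $Np$. Let $S$ be an ordered set of $N$ distinct points. The map $\mathcal P\to\C^L$ which records the derivatives of order less than $p$ at the points of $S$ is onto, by Hermite interpolation. Call its kernel $H_S$.

Write this map as a matrix, in the basis of monomials. Its maximal minors $\Delta_{\mathcal B}(S)$ are indexed by the sets $\mathcal B$ of $L$ exponents. They are polynomials of degree less than $LNp$ in the $nN$ coordinates of the points of $S$, and they are Pl\"ucker coordinates for $H_S$.

{\it Proof of {\rm (i)}.}
Let $\Psi\in\mathcal A_N$ be attained by the sets $S_k$. Passing to a subsequence, we may assume that $H_{S_k}$ tends to a subspace $H\subset\mathcal P$ of codimension $L$. Then, for suitable scalars $c_k$, all the sequences $c_k\Delta_{\mathcal B}(S_k)$ converge. The limit is nonzero exactly when the monomials with exponents in $\mathcal B$ span a complement of $H$. We then call $\mathcal B$ a \emph{basis} for $\Psi$. There is at least one basis.

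Each $F\in H$ is a limit of polynomials $F_k\in H_{S_k}$, and
$$
\log|F_k|\le p\,G_{S_k}+\log\sup_\Omega|F_k| .
$$
By (F1), $\log|F|\le p\Psi+O(1)$ near $0$. If $\alpha\in p\Gamma_\Psi$, there is a vector $s$ with positive entries such that $\langle\alpha,s\rangle<p\min_P\langle\cdot,s\rangle$. Cauchy's inequalities on the tori $|z_j|=e^{-Rs_j}$, $R\to\infty$, show that $z^\alpha$ does not occur in $F$.

The same reasoning, applied with $p=1$ to $\prod_{a\in S_k}(z_j-a_j)\to z_j^N$, shows that $P$ contains $N$ times each unit coordinate vector. So $z^\alpha\in\mathcal P$ for all $\alpha\in p\Gamma_\Psi\cap\N^n$. As these monomials occur in no element of $H$,
\begin{equation}
\label{basis}
\mbox{every basis for $\Psi$ contains }p\Gamma_\Psi\cap\N^n .
\end{equation}
This proves (i).

{\it Proof of {\rm (ii)}.}
Let $\Psi,\Psi'\in\mathcal A_N$ have a common basis. The set $p(\Gamma_\Psi\cup\Gamma_{\Psi'})$ is stable under decreasing the coordinates within $\R_+^n$. So its volume is at most its number of lattice points, which is at most $L$ by \eqref{basis}. Both $\Gamma_\Psi$ and $\Gamma_{\Psi'}$ have volume $N/n!$. Hence
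$$
d(\Psi,\Psi')\le2\Big(\frac L{p^n}-\frac N{n!}\Big)\le\frac{C_0}p ,
$$
with $C_0$ depending only on $n$ and $N$.

Let $\Psi_1,\dots,\Psi_r\in\mathcal A_N$ have mutual distances at least $\delta$, and take $p:=\lfloor C_0/\delta\rfloor+1$. For each $\Psi_j$, fix sets $S^j_k$ and scalars $c_k^j$ as above, and a basis $\mathcal B_j$. Then $\mathcal B_i$ is not a basis for $\Psi_j$ when $i\ne j$. In other words,
$$
\lim_{k\to\infty}c_k^j\,\Delta_{\mathcal B_i}(S_k^j)\neq0\quad\mbox{if and only if}\quad i=j .
$$
So the polynomials $\Delta_{\mathcal B_1},\dots,\Delta_{\mathcal B_r}$ are linearly independent. It follows that $r\le(LNp)^{nN}\le C\,p^{n(n+1)N}$, which is (ii).

{\it Proof of {\rm (iii)}.}
Let $\mathcal K_N$ be the set of $\Psi\in\mathcal K$ such that $t\Psi\in\mathcal A_N$ for some $t>0$. Necessarily $t\in[N^{1/n}/2,N^{1/n}]$. Since $\Gamma_{t\Psi}=t\Gamma_\Psi$, we have
$$
d(\Psi,\Psi')\le C\big(d(t\Psi,t'\Psi')+|t-t'|\big).
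$$
By (ii), $\mathcal K_N$ and its closure have finite box dimension. By Baire's theorem, it is enough to show that every ball of $\mathcal K$ has infinite box dimension.

To an indicator $\Psi$ associate the function $\psi(s):=\min_P\langle\cdot,s\rangle$ on the simplex $\{s\in\R_+^n:\sum s_j=1\}$. Suppose that $\psi'(s)-\psi(s)=\eta>0$, and let $\alpha\in P$ realize $\psi(s)$. Then the cube $\alpha+[0,\eta)^n$ lies in $P\setminus P'$. Thus
\begin{equation}
\label{cube}
d(\Psi,\Psi')\ge\sup|\psi-\psi'|^n .
\end{equation}

Fix $\Psi\in\mathcal K$ and an integer $k$. Let $\Theta_0,\dots,\Theta_k\in\mathcal K$ be indicators $\Phi_{(a,1,\dots,1)}$ with distinct values of $a\in[1,2]$. They are linearly independent. Consider the indicators
$$
(1-\eps)\Psi+\eps\sum_ix_i\Theta_i,\qquad x_i\ge0,\quad\sum_ix_i=1 .
$$
They belong to $\mathcal K$ and lie between $(1+\eps)\Psi$ and $(1-\eps)\Psi$, hence within $O(\eps)$ of $\Psi$. By \eqref{cube}, the distance between two of them is at least a constant times $\|x-x'\|^n$. So they form a set of box dimension at least $k/n$. As $k$ is arbitrary, this proves (iii). \qed

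\section{Comparison with previous results}
\label{compprev}

When the $m_j$ are integers, $\Phi_m\circ f$ is the weight of a complete intersection ideal. It is then attained by perturbing the generators, as in \cite{MRST}. This includes $\Phi_{(2,1,\dots,1)}$, the multiplicity which Thomas and Trao \cite{TT} obtain from two poles. Some limits with fractional exponents, such as $\Phi_{(2,3/2)}$ for three poles, were computed in \cite{MRST,RT}. Those papers start from a family of poles and find its limit. Here the limit is prescribed and the poles have to be found.

The isotropic case of Theorem \ref{elem} is tied by \cite{Niv} to Nagata's conjecture and its higher dimensional version. For $n=2$, and for large $N$ in any dimension, it follows from the work of OpenAI \cite{O1,O2,O3}; see also \cite{Tev}. We claim no novelty for that case, nor for the method of Steps 1 and 2 in Section \ref{pfelem}, which comes from that circle of ideas. In particular, the combination of a valuation at the node of a cubic, a quadrilateral of exponents and successive compressions appears in \cite{NOB}. We gave a full proof because we need real exponents and the separation of weighted jets. The passage from two variables to $n$ variables is the analogue of the symplectic suspension of Buse and Hind \cite{BH}.

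Pulling back the isotropic case by $f$ gives the first statement of Theorem \ref{ideal} when $e(\mathcal I)$ divides $N$. For other values of $N$, and for the weights of Theorem \ref{plane}, the natural pieces of the singularity need not have integer masses. The transfers of mass in Propositions \ref{quant} and \ref{exchange} are what overcomes this. The surjectivity of the map $J$ in Section \ref{pfideal} is a real version of Jacobi inversion.

The inequality in Theorem \ref{dim}(i) is a count of dimensions, parallel to the lattice point conditions for symplectic embeddings of ellipsoids \cite{McD}. The linear independence argument for (ii) is in the spirit of the bound of R\'onyai, Babai and Ganapathy on zero patterns \cite{RBG}. Part (iii) shows that the local problem differs from the one about Seshadri constants. On a polarized manifold, volume is the only constraint for sufficiently many points \cite{O2,O3}. For a generic local indicator, no number of poles is enough.

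Several questions remain. We have not proved Theorem \ref{plane} for $n\ge3$, where it is obtained only for the weights covered by Theorems \ref{elem} and \ref{ideal}. We do not know the exact dimension of $\mathcal A_N$, or exactly which elementary indicators with small exponents it contains. Finally, our results concern Green functions only, and say nothing about the corresponding limits of Lempert functions.

\end{document}
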